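\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\x}{\rv{x}}
\newcommand{\y}{\rv{y}}
\newcommand{\q}{\rv{q}}
\newcommand{\xh}{\hat{\rv{x}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Renc}{R_{\mathrm{ENC}}}
\newcommand{\Rboth}{R_{\mathrm{BOTH}}}
\newcommand{\Rsrc}{R_{\mathrm{SRC}}}
\newcommand{\Lsrc}{L_{\mathrm{SRC}}}
\newcommand{\Lboth}{L_{\mathrm{BOTH}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Worst-Case Cost Of Knowing Distortion Side Information Only At The Encoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
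{\bf Abstract:} Martinian, Wornell and Zamir showed that side information about the distortion measure need not be given to the decoder if the source is uniform on a group, or if it is smooth and the resolution is high. We determine the largest possible rate loss when these hypotheses are dropped. For weighted quadratic distortion, the loss is at most $\frac12\log_2\frac43\approx0.2075$ bit per dimension, for every source, every distribution of weights independent of the source, and every distortion level. No smaller constant holds in all dimensions. For weighted absolute error the optimal constant is $\log_2\frac54$. More generally, we give an exact variational formula for the worst case, for any power of a norm in any fixed dimension. A codebook drawn from the source distribution achieves all these bounds. We also show that the loss vanishes at high resolution whenever the source has no singular continuous part, whereas self-similar sources come arbitrarily close to the worst case at arbitrarily high resolution.
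\end{quote}

\section{Introduction}

How much error a signal sample can tolerate often depends on circumstances that only the transmitter can see. A sensor knows which of its readings are reliable, and an audio coder knows which sounds are masked. The receiver has to work from one codebook in all of these circumstances. It is natural to ask how much rate this costs.

Martinian, Wornell and Zamir \cite{MWZ04} model the situation by a distortion measure $d(\x,\xh,\q)$, where the side information $\q$ is independent of the source $\x$. They compare the rate $\Renc(D)$ needed when only the encoder knows $\q$ with the rate $\Rboth(D)$ needed when both terminals know it. The two agree for a uniform source on a group with a difference distortion measure. For sources with a density, finite differential entropy and suitable moments, their difference vanishes in the high-resolution limit.

Less is known at finite resolution. The journal version \cite{MWZ08} bounds the loss for scaled quadratic distortion, and also allows signal side information, which we do not consider. Its bounds depend on the source, through its Fisher information or its divergence from a Gaussian. Recently Harbuzova, Ordentlich and Polyanskiy \cite{HOP26} showed that for a white Gaussian source a single codebook comes within $0.11$ bit per dimension of the optimum for all quadratic distortion measures at once. Bounds that hold for every source are familiar from Wyner--Ziv coding \cite{Zamir96} and successive refinement \cite{LB01}, where the loss is at most half a bit. We know of no such bound for distortion side information.

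In this paper we find the best bound that holds for every source. For weighted quadratic distortion in $\R^k$, the supremum of $\Renc(D)-\Rboth(D)$ over sources, weights and distortion levels is
\begin{equation}\label{eq:gammak}
\Gamma_k=\sup_p\left\{-\int\ln\left(\int e^{-\|x-x'\|_2^2/2}\,p(dx')\right)p(dx)-\frac12\int\|x\|_2^2\,p(dx)\right\}
\end{equation}
nats, where $p$ ranges over distributions with a finite second moment. We show that $\Gamma_k$ lies below $\frac k2\ln\frac43$ by at most $\frac12\ln\frac{16}{15}$, which is less than $0.047$ bit per vector, in every dimension. In particular the Gaussian source is not the worst one; its constant $0.11$ is not improved here. We also remove the entropy and moment conditions from the high-resolution theorem of \cite{MWZ04}, for distortions that are powers of norms, and show that some condition on the source must remain.

Several of our tools are borrowed. The analysis of a random codebook with a prescribed distribution is classical \cite{DK02}. The first term of \eqref{eq:gammak} is the order-one similarity-sensitive entropy of Leinster and Cobbold \cite{LC12}. We bound it by coupling a distribution with itself. Self-couplings were used by Blau and Michaeli \cite{BM19} to bound the cost of perfect realism, and their link with positive definite kernels appears in \cite{Feydy19}. Zou, Chen, \"Ozg\"ur and Wang \cite{ZCOW26} recently proved a Gaussian extremal inequality for self-couplings under an information constraint. The quadratic case of our estimate \eqref{eq:selfcoupling} is an inequality of that kind, and we claim no priority for it; we include a short direct proof, which also covers absolute error.

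Section~\ref{sec:examples} describes the mechanism behind the loss through two examples, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states the results and gives a quantizer that achieves the bound. The proofs are in Appendix~\ref{app:proofs}.

\section{Examples}\label{sec:examples}

\subsection{Binary Source}\label{sec:binary}

Let $\x=\pm a$ with equal probability, where $a^2=\frac12\ln3$, and let the distortion be $\frac12(x-\hat x)^2$. Score a system by the sum of its rate, in nats, and its distortion. Always reconstructing to $0$ needs no rate and scores $a^2/2=\frac14\ln3$. If the codeword entries are instead drawn from the source distribution, the best score is
\[
-\ln\frac{1+e^{-2a^2}}{2}=\ln\frac32 .
\]
The difference is $\frac34\ln3-\ln2$ nats, or about $0.1887$ bit. It is the price of a codebook that contains the two source points but not their midpoint. For this source the price is avoidable, since nothing compels the designer to use such a codebook.

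\subsection{Cantor Source}

Now let $\x=\sum_{i\ge1}\epsilon^i\rv{a}_i$, where $\epsilon$ is small and the digits $\rv{a}_i$ are independent copies of the binary source. Weight the distortion by $\q=\epsilon^{-2\rv{j}}$, where the level $\rv{j}$ is spread over a long range. At level $j$ the first $j-1$ digits must be reproduced, the $j$th digit poses the problem of Section~\ref{sec:binary}, and the later digits hardly matter.

A decoder that knows the level can receive $j-1$ digits and set the rest to zero. A decoder that does not know it has one codebook for all levels. Putting zeros in position $j$ of some codewords helps at level $j$, but it wastes those codewords at every deeper level. When there are many levels the waste outweighs the gain, and the codebook is forced to resemble the source. The price computed above is then paid in full. Theorem~\ref{th:tight} makes this argument rigorous for an arbitrary digit distribution, and Theorem~\ref{th:upper} shows that no other mechanism can cost more.

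\section{Problem Model}\label{sec:model}

Random variables are written in sans serif, and rates are in nats per source sample unless bits are specified. Each source sample $\x$ is a vector in $\R^k$ with distribution $P$. The side information $\q$ takes values in a standard Borel space and is independent of $\x$. The distortion is
\[
d(x,\hat x,q)=\rho_q(x-\hat x)\in[0,\infty),
\]
a jointly measurable function. We call $\rho$ \emph{radial} if it is a nondecreasing function of a seminorm, and a \emph{power} if $\rho(z)=\|z\|^\gamma$ for a seminorm $\|\cdot\|$ and some $\gamma>0$. Nonnegative multiples of powers are powers, and so are the forms $z^{T}Qz$ with $Q$ positive semidefinite. Up to an additive term, which only shifts $D$, the powers include the family $\alpha_q+\beta_q\|x-\hat x\|^{\gamma_q}$ considered in \cite{MWZ04}.

With infima taken over test channels $W(d\hat x\,|\,x,q)$ that satisfy $E[\rho_\q(\x-\xh)]\le D$, let
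\begin{subequations}
\begin{align}
\Rboth(D)&=\inf I(\x;\xh\,|\,\q),\\
\Renc(D)&=\inf I(\x,\q;\xh),\\
\Rsrc(D)&=\inf E\big[\KL\big(W(\cdot\,|\,\x,\q)\,\|\,P\big)\big].
\end{align}
\end{subequations}
The first two are the rate-distortion functions of \cite[Proposition 1]{MWZ04}, and we take these formulas as definitions. The third is the rate of a random codebook whose entries are drawn from $P$. For any distribution $r$,
\begin{equation}\label{eq:golden}
E\big[\KL\big(W(\cdot\,|\,\x,\q)\,\|\,r\big)\big]=I(\x,\q;\xh)+\KL(P_{\xh}\|r),
\end{equation}
so $\Rboth\le\Renc\le\Rsrc$. To make the differences meaningful, we assume throughout that $\Rboth(D)<\infty$ for all $D>0$. This holds, for example, if the $\rho_q$ are powers and $E[\rho_\q(\x)]<\infty$.

For distributions $p$ and $r$ on $\R^k$, define
\[
F_\rho(p,r)=-\int\ln\big(e^{-\rho}*r\big)\,dp,\qquad H_\rho(p)=F_\rho(p,p),
\]
where $*$ denotes convolution. The constant that governs the loss is
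\begin{equation}\label{eq:gamma}
\Gamma(\rho)=\sup\Big\{H_\rho(p)-\int\rho\,dp\ :\ \int\rho\,dp<\infty\Big\}.
\end{equation}
It is nonnegative, as a point mass at the origin shows. For a linear map $B$ we have $F_{\rho\circ B}(p,r)=F_\rho(Bp,Br)$, where $Bp$ is the image of $p$. Hence
\begin{equation}\label{eq:linear}
\Gamma(\rho\circ B)\le\Gamma(\rho),\qquad\text{with equality if $B$ is invertible.}
\end{equation}
In particular, $\Gamma(\lambda\rho)=\Gamma(\rho)$ for every power $\rho$ and every $\lambda>0$. The constant in \eqref{eq:gammak} is $\Gamma_k=\Gamma(\frac12\|\cdot\|_2^2)$.

\section{Main Results}\label{sec:main}

A decoder without $\q$ needs one codebook distribution that serves all the distortion measures $\rho_q$. The results below show that the source distribution always does so to within a constant, and that in the worst case nothing does better.

\subsection{Rate-Distortion Trade-Offs}

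\begin{thrm}\label{th:upper}
Suppose that $\Gamma(\lambda\rho_q)\le C$ for all $q$ and all $\lambda>0$. Then for every source, every distribution of $\q$ and every $D>0$,
\[
\Renc(D)\le\Rsrc(D)\le\Rboth(D)+C .
\]
If every $\rho_q$ is radial, the hypothesis holds with $C=1+k\ln5$.
\end{thrm}

When the side information scales a fixed power $\rho$, we may take $C=\Gamma(\rho)$. The next theorem shows that this is optimal for all codes, and not only for those drawn from the source distribution.

\begin{thrm}\label{th:tight}
Let $\rho=\|\cdot\|^\gamma$ for a norm on $\R^k$ and some $\gamma>0$, and let $d(x,\hat x,q)=q\,\rho(x-\hat x)$. For every $\eta>0$ there are a bounded source and a weight $\q$ with finitely many positive values such that
\[
\limsup_{D\to0}\big[\Renc(D)-\Rboth(D)\big]\ge\Gamma(\rho)-\eta .
\]
\end{thrm}

If the loss is required only at some $D>0$, the source can be given a smooth density; see the remark after the proof. A loss that persists as $D\to0$, on the other hand, requires a singular source.

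\begin{thrm}\label{th:hires}
Let every $\rho_q$ be a power, and let $P$ be a mixture of an absolutely continuous distribution and a discrete one. Then, for every distribution of $\q$,
\[
\lim_{D\to0}\big[\Renc(D)-\Rboth(D)\big]=\lim_{D\to0}\big[\Rsrc(D)-\Rboth(D)\big]=0 .
\]
\end{thrm}

Apart from the standing assumption that $\Rboth$ is finite, this needs no condition on entropy or moments, and no uniformity in $q$.

\subsection{The Penalty for Lack of Decoder Knowledge}

We now evaluate $\Gamma$ for the two most common distortion measures.

\begin{thrm}\label{th:values}
For every $k\ge1$,
\begin{align}
\frac k2\ln\frac43-\frac12\ln\frac{16}{15}\ &\le\ \Gamma_k\ \le\ \frac k2\ln\frac43,\label{eq:quad}\\
k\ln\frac54-\frac12\ln k-3\ &\le\ \Gamma(\|\cdot\|_1)\ \le\ k\ln\frac54 .\label{eq:abs}
\end{align}
\end{thrm}

Together with \eqref{eq:linear} and Theorems~\ref{th:upper} and~\ref{th:tight}, this identifies the worst case.

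\begin{corol}\label{cor:main}
Let $d(x,\hat x,q)=(x-\hat x)^Tq\,(x-\hat x)$, where $\q$ is a random positive semidefinite $k\times k$ matrix. The supremum of $\Renc(D)-\Rboth(D)$ over sources, distributions of $\q$ and $D>0$ equals $\Gamma_k$. It is unchanged if $\q$ is restricted to multiples of the identity. The smallest constant $c$ for which
\[
\Renc(D)\le\Rboth(D)+ck
\]
always holds is $c=\frac12\ln\frac43$. For $d(x,\hat x,q)=\sum_iq_i|x_i-\hat x_i|$ with $q_i\ge0$, the smallest such constant is $\ln\frac54$.
\end{corol}

By comparison, withholding a scalar weight from the \emph{encoder} costs $\frac12(\ln E[\q]-E[\ln\q])$ per dimension at high resolution, and this can be arbitrarily large \cite{MWZ04}.

Table~\ref{tab:penalty} lists numerical values. We do not have a closed form for $\Gamma_k$ at fixed $k$. For $k=1$, Section~\ref{sec:binary} gives $0.1887$ bit. Placing masses $0.35$, $0.3$, $0.35$ at $-b$, $0$, $b$ with $b^2=0.85$ in \eqref{eq:gammak} gives the slightly larger value in the table.

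\begin{table}[ht]
\centering
\caption{Bounds on the worst-case penalty, in bits per dimension, for not knowing the side information at the decoder.}\label{tab:penalty}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Distortion & Dimension & At least & At most\\\hline
Weighted quadratic & $k=1$ & $0.1899$ & $0.2076$\\\hline
Weighted quadratic & any $k$ & $0.2075-0.0466/k$ & $0.2076$\\\hline
Weighted absolute error & $k\to\infty$ & $0.3219$ & $0.3220$\\\hline
\end{tabular}
\end{table}

\subsection{Quantizer Design}

The codebook behind Theorem~\ref{th:upper} depends neither on the weights nor on the target distortion. It can therefore be used on a single vector, with a distortion measure for which there is no statistical model. Let $R_Q(D)$ be the ordinary rate-distortion function of $\x$ for the distortion $(x-\hat x)^TQ(x-\hat x)$.

\begin{thrm}\label{th:oneshot}
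Let $\x\sim P$ have a finite second moment, and let both terminals share a list $\y_1,\y_2,\dots$ of independent samples from $P$, independent of $\x$. For every positive semidefinite $Q$ and every $D>0$, a randomized encoder can choose an index $\rv{i}$ such that
\[
E\big[(\x-\y_{\rv i})^TQ(\x-\y_{\rv i})\big]\le D,\qquad
E[\ln\rv{i}]\le R_Q(D)+\frac k2\ln\frac43+1 .
\]
\end{thrm}

The decoder simply outputs $\y_{\rv i}$. A universal prefix code for the integers \cite{Elias75} describes the index in at most $\ell+2\log_2(1+\ell)+1$ bits on average, where $\ell=E[\log_2\rv i]$. This is a counterpart of \cite{HOP26} for arbitrary sources, including those with dependent coordinates. Unlike the scheme there, it has variable rate, and its guarantee is an average over the codebook.

The coefficient $\frac12\ln\frac43$ cannot be lowered by another choice of codebook, even for diagonal $Q$. To see this, concatenate $n$ independent copies of a source from Theorem~\ref{th:tight}, and draw the $n$ block weights independently. Give each block the distortion that an optimal fully informed system allots to its weight. The index then carries at least $n\Renc(D)$ nats, by the usual converse, while the average of the benchmarks $R_Q$ is at most $n\Rboth(D)$. The cost of the prefix code is $O(\ln n)$.

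\appendix
\section{Proofs}\label{app:proofs}

We write $\kappa=e^{-\rho}$. The Gibbs variational principle states that, for distributions $r,r'$ and a function $f\ge0$,
\begin{equation}\label{eq:gibbs}
-\ln\int e^{-f}dr\le\KL(r'\|r)+\int f\,dr',
\end{equation}
with equality when $r'$ is proportional to $e^{-f}r$. Consequently, for any channel $W$ from $\x\sim p$ to $\y$,
\begin{equation}\label{eq:channel}
F_\rho(p,r)\le E\big[\KL(W(\cdot|\x)\|r)\big]+E[\rho(\x-\y)],
\end{equation}
with equality for the \emph{Gibbs channel} $W(dy|x)\propto\kappa(x-y)\,r(dy)$.

\begin{lemma}\label{lem:key}
For all distributions $p$ and $r$, we have $H_\rho(p)\le F_\rho(p,r)+\Gamma(\rho)$.
\end{lemma}

\begin{proof}
Assume that the right side is finite. Pass $\x\sim p$ through the Gibbs channel of $r$ to get $\y$. By \eqref{eq:golden} and \eqref{eq:channel},
\[
I(\x;\y)+E[\rho(\x-\y)]\le F_\rho(p,r).
\]
Let $p_y$ be the distribution of $\x$ given $\y=y$, so that $(\kappa*p)(x)=\int(\kappa*p_y)(x)\,P_\y(dy)$. Apply \eqref{eq:gibbs} to this integral, with $f(y)=-\ln(\kappa*p_y)(x)$ and with $r'$ the distribution of $\y$ given $\x=x$. Averaging over $x$ gives
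\[
H_\rho(p)\le I(\x;\y)+E[H_\rho(p_\y)].
\]
Since $H_\rho$ is invariant under translations, \eqref{eq:gamma} gives $H_\rho(p_y)\le\Gamma(\rho)+E[\rho(\x-\y)\,|\,\y=y]$. The three inequalities together prove the lemma.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\rho$ is a power of a norm, the supremum in \eqref{eq:gamma} may be restricted to finitely supported $p$.
\end{lemma}

\begin{proof}
Take increasing finite sets $\cF_n\ni0$ with dense union. For $\x\sim p$, let $\x_n$ be a point of $\{a\in\cF_n:\|a\|\le\|\x\|\}$ nearest to $\x$, and let $p_n$ be its distribution. Then $\x_n\to\x$ and $\rho(\x_n)\le\rho(\x)$. Bounded convergence gives $(\kappa*p_n)(\x_n)\to(\kappa*p)(\x)$, so $\liminf H_\rho(p_n)\ge H_\rho(p)$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For $\lambda>0$, put
\[
\Lsrc(\lambda)=\inf_{D\ge0}[\Rsrc(D)+\lambda D],\qquad \Lboth(\lambda)=\inf_{D\ge0}[\Rboth(D)+\lambda D].
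\]
By \eqref{eq:channel}, $\Lsrc(\lambda)=E[H_{\lambda\rho_\q}(P)]$, and this value is attained by Gibbs channels. Take any test channel, and let $r_q$ be the distribution of $\xh$ given $\q=q$. Given $\q=q$ the source still has distribution $P$, so \eqref{eq:channel} yields
\begin{equation}\label{eq:perq}
F_{\lambda\rho_q}(P,r_q)\le I(\x;\xh\,|\,\q=q)+\lambda E[\rho_q(\x-\xh)\,|\,\q=q].
\end{equation}
Applying Lemma~\ref{lem:key} and averaging over $q$, we obtain
\begin{equation}\label{eq:lagr}
\Lsrc(\lambda)\le\Lboth(\lambda)+C\le\Rboth(D)+\lambda D+C\qquad\text{for all }\lambda,D>0 .
\end{equation}
Using \eqref{eq:lagr} at $D/2$ shows that $\Lsrc(\lambda)\le\lambda D$ for large $\lambda$. The corresponding Gibbs channel has finite rate and distortion at most $D$. Thus $\Rsrc$ is finite on $(0,\infty)$. It is also convex and nonincreasing, so it has a supporting line at each $D>0$, and
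\begin{equation}\label{eq:dual}
\Rsrc(D)=\sup_{\lambda>0}\,[\Lsrc(\lambda)-\lambda D].
\end{equation}
Now \eqref{eq:lagr} gives $\Rsrc(D)\le\Rboth(D)+C$.

It remains to bound $\Gamma(\rho)$ for radial $\rho$, for which we use Stone's covering by cones \cite{Stone77}. By \eqref{eq:linear} we may divide out the null space of the seminorm and assume that it is a norm. A maximal $\frac12$-separated subset of the unit sphere has at most $5^k$ points, by comparison of volumes. Hence the space splits into at most $5^k$ Borel cones $\mathcal C_j$, in each of which any two unit vectors are within distance $1$. If $x$ and $x'$ lie in the same cone and $\|x'\|\le\|x\|$, then
\[
\|x-x'\|\le(\|x\|-\|x'\|)+\|x'\|\cdot1=\|x\|.
\]
So for $x\in\mathcal C_j$,
\[
(\kappa*p)(x)\ge e^{-\rho(x)}\,p(\mathcal C_j)\,\Phi_j(\|x\|),
\]
where $\Phi_j$ is the distribution function of $\|\x\|$ given $\x\in\mathcal C_j$, for $\x\sim p$. Given the cone, $\Phi_j(\|\x\|)$ is stochastically at least as large as a uniform variable on $[0,1]$, so the mean of $-\ln\Phi_j(\|\x\|)$ is at most $1$. Therefore $H_\rho(p)\le\int\rho\,dp+k\ln5+1$.
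\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
We may assume $\Gamma(\rho)>\eta$. By Lemma~\ref{lem:finite}, choose $p$ with finite support $\cA$ such that $H_\rho(p)-\int\rho\,dp>\Gamma(\rho)-\eta/2$. This value is positive, so $N=|\cA|\ge2$. Let $A=\max_{a\in\cA}\|a\|$, and let $\sigma$ be the minimum distance in $\cA$. Define
\[
w(a)=(\kappa*p)(a),\qquad v(y)=\sum_{a\in\cA}\frac{p(a)}{w(a)}\,\kappa(a-y).
\]
Since $w(a)\ge p(a)$, we have $v\le N$. Since $\kappa$ is even, $\sum_bp(b)v(b)=1$.

\emph{The construction.} Fix $0<\delta\le1/(2N)$, an integer $J\ge1$, and a small $\epsilon\in(0,\frac12]$. Let $\rv a_1,\rv a_2,\dots$ be independent with distribution $p$. Let $\rv j$ be independent of them, with
\[
\Pr(\rv j=j)=\delta(1-\delta)^{j-1}/Z\quad(1\le j\le J),\qquad Z=1-(1-\delta)^J .
\]
Note that $E[\rv j-1]\le1/\delta$. The source and the weight are
\[
\x=\sum_{i\ge1}\epsilon^i\rv a_i,\qquad\q=\epsilon^{-\gamma\rv j}.
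\]
For an integer $m\ge0$, put $\lambda=\epsilon^{-\gamma m}$ and $\rv n=m+\rv j$, so that $\lambda\q\,\rho(z)=\rho(z/\epsilon^{\rv n})$. For a word $a^n=(a_1,\dots,a_n)$, put $c(a^n)=\sum_{i\le n}\epsilon^ia_i$.

\emph{The informed system.} The reconstruction $\xh=c(\rv a^{\rv n-1})$ has distortion $D_m=\lambda^{-1}E[\rho(\x/\epsilon)]$, which is positive and tends to $0$ as $m\to\infty$. With $H(p)$ the Shannon entropy,
\begin{equation}\label{eq:informed}
\Rboth(D_m)\le E[\rv n-1]\,H(p).
\end{equation}

\emph{A lower bound on $\Renc$.} We use the dual form of the rate-distortion problem \cite{Berger71}. Let $\rv u$ be a positive function of $\rv j$ and finitely many digits. For any test channel with distortion at most $D_m$ and output distribution $r$, inequality \eqref{eq:gibbs} and Jensen's inequality give
\begin{equation}\label{eq:certificate}
I(\x,\q;\xh)+\lambda D_m\ge-E\ln\int\kappa\Big(\frac{\x-y}{\epsilon^{\rv n}}\Big)r(dy)\ge-E[\ln\rv u]-\ln\sup_y\Psi(y),
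\end{equation}
where $\Psi(y)=E\big[\kappa((\x-y)/\epsilon^{\rv n})/\rv u\big]$. Set $\theta(b)=1-\delta v(b)\in[\frac12,1]$ and choose
\[
\rv u=p(\rv a_1)\cdots p(\rv a_{\rv n-1})\;w(\rv a_{\rv n})\prod_{m<i<\rv n}\frac{1-\delta}{\theta(\rv a_i)} .
\]
We have $\ln(1-s)\ge-s-s^2$ on $[0,\frac12]$, $-\ln(1-\delta)\ge\delta$, and $\sum_bp(b)v(b)^2\le N$. Hence $\sum_bp(b)\ln\frac{\theta(b)}{1-\delta}\ge-\delta^2N$. The last product in $\rv u$ has $\rv j-1$ factors, so
\begin{equation}\label{eq:logu}
-E[\ln\rv u]\ge E[\rv n-1]\,H(p)+H_\rho(p)-\delta N .
\end{equation}

\emph{Bounding $\Psi$.} Fix $y$, and put $z(a^{n-1})=(y-c(a^{n-1}))/\epsilon^n$. The tail $\sum_{i>n}\epsilon^{i-n}\rv a_i$ is distributed as $\x$ and is independent of the first $n$ digits. Therefore
\begin{equation}\label{eq:psi}
Z\,\Psi(y)=\delta\sum_{n=m+1}^{m+J}\ \sum_{a^{n-1}\in\cA^{n-1}}\tilde v\big(z(a^{n-1})\big)\prod_{m<i<n}\theta(a_i),
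\end{equation}
where $\tilde v(z)=\sum_a\frac{p(a)}{w(a)}E[\kappa(a+\x-z)]$. As $\|\x\|\le2\epsilon A\le A$ and $\kappa$ is uniformly continuous, $\tilde v$ has the following properties:
\begin{enumerate}
\item[(i)] $\tilde v\le N$, and $\tilde v(z)\le N\exp(-(\|z\|-2A)^\gamma)$ if $\|z\|\ge2A$;
\item[(ii)] $\tilde v(z)\le v(b)+\omega$ if $b\in\cA$ and $\|z-b\|<\sqrt\epsilon$, where $\omega=\omega(\epsilon)\to0$ as $\epsilon\to0$.
\end{enumerate}
Take $\epsilon$ so small that $\epsilon\le\sigma/(8A)$, $\sqrt\epsilon\le\sigma/4$ and $\epsilon^{-1/2}\ge2A+1$. If two words of length $n-1$ first differ in position $i$, their images under $c$ are at distance at least $\epsilon^i(\sigma-4\epsilon A)\ge\sigma\epsilon^{n-1}/2$. So, for fixed $n$, the points $z(a^{n-1})$ are separated by at least $\sigma/(2\epsilon)\ge2\epsilon^{-1/2}>1$. Call a word \emph{near} if its point $z$ has norm less than $\epsilon^{-1/2}$, and \emph{far} otherwise.

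A $1$-separated set has at most $(2i+3)^k$ points of norm less than $i+1$. By (i), the far words of each length contribute to the inner sum in \eqref{eq:psi} at most
\[
\omega'=N\sum_{i\ge\lfloor\epsilon^{-1/2}\rfloor}(2i+3)^k\,e^{-(i-2A)^\gamma},
\]
which tends to $0$ with $\epsilon$.

There is at most one near word of each length. Moreover $z(a^{n-1})=a_n+\epsilon\,z(a^n)$. So if $a^n$ is near, then $\|z(a^{n-1})-a_n\|<\sqrt\epsilon$, and $a^{n-1}$ is near too. The near words in \eqref{eq:psi}, if there are any, are thus the prefixes of lengths $m,\dots,\ell$ of one word $b^\ell$. Bound the longest by (i) and the others by (ii). Their total contribution to \eqref{eq:psi} is at most
\[
\delta N+\delta J\omega+\sum_{n=m+1}^{\ell}\big(1-\theta(b_n)\big)\prod_{m<i<n}\theta(b_i)\ \le\ \delta N+\delta J\omega+1,
\]
because the sum telescopes. Hence $Z\Psi(y)\le1+\delta N+\delta J(\omega+\omega')$ for all $y$ and all $m$.

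Combining this with \eqref{eq:informed}, \eqref{eq:certificate} and \eqref{eq:logu}, we get, for every $m$,
\[
\Renc(D_m)-\Rboth(D_m)\ge H_\rho(p)-E[\rho(\x/\epsilon)]-2\delta N+\ln Z-\delta J(\omega+\omega').
\]
As $\epsilon\to0$, $E[\rho(\x/\epsilon)]\to\int\rho\,dp$. Choosing first $\delta$ small, then $J$ large, and then $\epsilon$ small makes the right side at least $\Gamma(\rho)-\eta$.
\end{proof}

\noindent\emph{Remark.} For $m=0$, the estimates use only that each rescaled tail is independent of the preceding digits and has norm at most $2\epsilon A$. They remain valid if $\sum_{i>J}\epsilon^i\rv a_i$ is replaced by $\epsilon^{J+1}$ times an independent vector that has a smooth density and norm at most $A$. The resulting source has a smooth density.

\begin{proof}[Proof of Theorem~\ref{th:hires}]
First fix one power $\rho=\|\cdot\|^\gamma$. We claim that
\begin{equation}\label{eq:claim}
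\limsup_{\lambda\to\infty}\ \sup_r\ \big[H_{\lambda\rho}(P)-F_{\lambda\rho}(P,r)\big]\le0,
\end{equation}
where $r$ ranges over distributions with $F_{\lambda\rho}(P,r)<\infty$. The case $\rho\equiv0$ is trivial. Otherwise, dividing out the null space preserves the hypothesis on $P$, so we may assume that $\|\cdot\|$ is a norm. Put $\kappa_\lambda=e^{-\lambda\rho}$ and $Z_\lambda=\int\kappa_\lambda(z)\,dz$. By Lemma~\ref{lem:key} both terms in \eqref{eq:claim} are finite, and their difference is $\int\ln\frac{\kappa_\lambda*r}{\kappa_\lambda*P}\,dP$.

Let $f$ be the density of the absolutely continuous part of $P$, and fix $0<\epsilon<\frac16$. Choose a finite set $\cF$ of atoms such that the remaining atoms have total mass at most $\epsilon$. Choose $\tau>0$ such that the points of $\cF$ are at least $2\tau$ apart and $f$ gives mass at most $\epsilon$ to the $2\tau$-neighborhood of $\cF$. Let $\cG$ be the set of non-atoms $x$ outside this neighborhood at which
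\[
(\kappa_\lambda*f)(x)\ge(1-\epsilon)Z_\lambda f(x)>0 .
\]
The densities $\kappa_\lambda/Z_\lambda$ form an approximate identity, so $\kappa_\lambda*f/Z_\lambda\to f$ in $L^1$. Thus for large $\lambda$ the set $\cS=\cF\cup\cG$ satisfies $\beta:=P(\cS^c)\le3\epsilon$.

At an atom we have $(\kappa_\lambda*P)(x)\ge P(\{x\})$. So for every $y$,
\[
\int_{\cS}\frac{\kappa_\lambda(x-y)}{(\kappa_\lambda*P)(x)}P(dx)\le\sum_{x\in\cF}\kappa_\lambda(x-y)+\frac1{(1-\epsilon)Z_\lambda}\int_{\cG}\kappa_\lambda(x-y)\,dx .
\]
If $y$ is at distance less than $\tau$ from $\cF$, the two terms on the right are at most $1+o(1)$ and $o(1)$. Otherwise they are at most $o(1)$ and $1/(1-\epsilon)$. These estimates are uniform in $y$, so for large $\lambda$ the sum is at most $1/(1-2\epsilon)$. Integrating against $r$ and using Jensen's inequality,
\[
\int_\cS\ln\frac{\kappa_\lambda*r}{\kappa_\lambda*P}\,dP\le(1-\beta)\ln\frac1{(1-\beta)(1-2\epsilon)} .
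\]
If $\beta>0$, let $P'$ be $P$ conditioned on $\cS^c$. Then $\kappa_\lambda*P\ge\beta\,\kappa_\lambda*P'$, and Lemma~\ref{lem:key} applied to $P'$ gives
\[
\int_{\cS^c}\ln\frac{\kappa_\lambda*r}{\kappa_\lambda*P}\,dP\le\beta\Big(\ln\frac1\beta+\Gamma(\rho)\Big).
\]
Neither bound depends on $r$, and both tend to $0$ with $\epsilon$. This proves \eqref{eq:claim}.

Now let $\lambda_n\to\infty$, and take test channels that attain $\Lboth(\lambda_n)$ to within $1/n$. Let $g_n(q)$ be the positive part of the difference between $H_{\lambda_n\rho_q}(P)$ and the right side of \eqref{eq:perq}. For almost every $q$, we have $g_n(q)\le1+k\ln5$ by Lemma~\ref{lem:key} and Theorem~\ref{th:upper}, and $g_n(q)\to0$ by \eqref{eq:claim}. By bounded convergence,
\[
\Lsrc(\lambda_n)-\Lboth(\lambda_n)\le E[g_n(\q)]+1/n\to0 .
\]
So for each $\eta>0$ there is a $\Lambda$ with $\Lsrc(\lambda)\le\Lboth(\lambda)+\eta$ for all $\lambda\ge\Lambda$. For $\lambda<\Lambda$, use $\Lsrc(\lambda)\le\Lsrc(\Lambda)$. Then \eqref{eq:dual} gives $\Rsrc(D)\le\Rboth(D)+\eta+\Lambda D$. Let $D\to0$ and then $\eta\to0$.
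\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:values}]
In both cases $\kappa$ is a characteristic function, so
\[
\langle\mu,\mu'\rangle=\iint\kappa(x-x')\,\mu(dx)\,\mu'(dx')
\]
is a positive semidefinite form on finite signed measures. In both cases there is also a finite positive measure $\nu$ with $\kappa*\nu=\sqrt\kappa$. For $\rho=\frac12\|\cdot\|_2^2$ it is $2^{k/2}$ times the standard Gaussian distribution. For $\rho=\|\cdot\|_1$ it is the $k$-fold product of $\frac12\delta_0+\frac38e^{-|z|/2}dz$, because
\[
\int e^{-|x-z|}e^{-|z|/2}dz=\tfrac83e^{-|x|/2}-\tfrac43e^{-|x|}.
\]
The number $V=\langle\nu,\nu\rangle=\int\sqrt\kappa\,d\nu$ equals $(4/3)^{k/2}$ in the first case and $(5/4)^k$ in the second.

\emph{Upper bounds.} By Lemma~\ref{lem:finite}, we may take $p$ with finite support $\cA$. We use the symmetric form of Sinkhorn's scaling \cite{Sinkhorn64}. On $(0,\infty)^{\cA}$ we have $\langle\mu,\mu\rangle\ge\sum_a\mu(a)^2$, so the function $\frac12\langle\mu,\mu\rangle-\sum_ap(a)\ln\mu(a)$ attains its minimum. At a minimizer, $\mu(a)(\kappa*\mu)(a)=p(a)$ for all $a$. Thus $\langle\mu,\mu\rangle=1$, and $\pi(a,b)=\mu(a)\kappa(a-b)\mu(b)$ has both marginals equal to $p$. Applying \eqref{eq:channel} to the channel $\pi(b|a)$ gives
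\[
H_\rho(p)\le\sum_{a,b}\pi(a,b)\ln\frac{\pi(a,b)}{p(a)p(b)\kappa(a-b)}=2\sum_ap(a)\ln\frac{\mu(a)}{p(a)} .
\]
By the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}\label{eq:selfcoupling}
2\sum_ap(a)\ln\frac{\mu(a)}{p(a)}-\int\rho\,dp=2\sum_ap(a)\ln\frac{\mu(a)\sqrt{\kappa(a)}}{p(a)}\le\ln\langle\mu,\nu\rangle^2\le\ln V .
\end{equation}
Hence $\Gamma(\rho)\le\ln V$.

\emph{Lower bound in \eqref{eq:quad}.} Let $M(s)$ be the mean of $e^{s\rv u_1}$ for $\rv u$ uniform on the Euclidean unit sphere. Taking $p$ uniform on the sphere of radius $\sqrt s$ gives
\begin{equation}\label{eq:sphere}
\Gamma_k\ge s/2-\ln M(s).
\end{equation}
The function $y\mapsto M(\|y\|_2)$ equals its own Laplacian. So $G=M'/M$ satisfies $G(0)=0$ and $\mathcal R[G]=0$, where
\[
\mathcal R[G]=G'+G^2+\frac{k-1}{s}\,G-1
\]
and primes denote derivatives in $s$. Parametrize $s=kt/(1-t^2)$ with $0\le t\le\frac12$, and put
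\[
h=\frac{t(1-t^2)}{1+t^2},\qquad b=\frac{2sh^2}{k^2},\qquad B=t+b .
\]
Then $s\,\frac{d}{ds}=h\,\frac{d}{dt}$, and direct substitution gives
\[
t^2+\frac{kt}{s}=1,\qquad t'-\frac ts=-\frac{2t^3}{s(1+t^2)}=-b\Big(2t+\frac ks\Big).
\]
Consequently
\[
\mathcal R[B]=s\Big(\frac bs\Big)'+b^2=\frac{4h^2}{k^2}\Big(\frac{dh}{dt}+\frac{t^4}{(1+t^2)^2}\Big)=\frac{4h^2}{k^2}\cdot\frac{1-4t^2}{(1+t^2)^2}\ge0 .
\]
It follows that $s^{k-1}\exp\big(\int_0^s(B+G)\big)\,(B-G)$ is nondecreasing. It vanishes at $s=0$, so $G\le B$. Since $\int_0^st\,ds=st+\frac k2\ln(1-t^2)$ and $b\,ds=2t^3\,dt/(1-t^4)$, integration gives
\[
\ln M(s)\le st+\frac k2\ln(1-t^2)-\frac12\ln(1-t^4).
\]
Put $t=\frac12$ and substitute in \eqref{eq:sphere}.

\emph{Lower bound in \eqref{eq:abs}.} The distribution $p_0=\sqrt\kappa\,\nu/V$ is the $k$-fold product of $\frac25\delta_0+\frac3{10}e^{-|z|}dz$. Under it, $\|\x\|_1$ has variance less than $k$. By Chebyshev's inequality, an interval of length $4\sqrt k$ contains $\|\x\|_1$ with probability at least $\frac34$. So some shell $\cT=\{t\le\|x\|_1\le t+1\}$ has $p_0(\cT)\ge3/(20\sqrt k)$. Let $p$ be $p_0$ conditioned on $\cT$. For $x\in\cT$,
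\[
(\kappa*p)(x)=\frac{1}{Vp_0(\cT)}\int_\cT\kappa(x-y)\sqrt{\kappa(y)}\,\nu(dy)\le\frac{e^{1/2}\sqrt{\kappa(x)}\,(\kappa*\nu)(x)}{Vp_0(\cT)}=\frac{e^{1/2}\kappa(x)}{Vp_0(\cT)} .
\]
Thus $H_\rho(p)-\int\rho\,dp\ge\ln V+\ln p_0(\cT)-\frac12\ge\ln V-\frac12\ln k-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oneshot}]
Apply Theorems~\ref{th:upper} and~\ref{th:values} with $\q$ constant and equal to $Q$. They provide a channel $W$ with distortion at most $D$ and
\[
E[\KL(W(\cdot|\x)\|P)]\le R_Q(D)+\frac k2\ln\frac43+1-\ln2 .
\]
We simulate $W$ by the Poisson functional representation of Li and El Gamal \cite{LE18}, recalling the argument because $P$ need not be the output distribution of $W$.

Given $x$, let $f$ be the density of $W(\cdot|x)$ with respect to $P$. The encoder draws the arrival times $\rv t_1<\rv t_2<\cdots$ of a unit-rate Poisson process and chooses the index $\rv i$ that minimizes $\rv t_i/f(\y_i)$. The points $(\rv t_i/f(\y_i),\y_i)$ with $f(\y_i)>0$ form a Poisson process with intensity $dt\,W(dy|x)$. So $\y_{\rv i}$ has distribution $W(\cdot|x)$, and the minimum $\rv s$ is an independent exponential variable with mean $1$.

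Given $\rv s$ and $\y_{\rv i}$, the other points $(\rv t_j,\y_j)$ form a Poisson process with intensity $dt\,P(dy)$ on $\{t>\rv sf(y)\}$. The expected number of them that precede $\rv t_{\rv i}$ is at most $\rv t_{\rv i}=\rv sf(\y_{\rv i})$. Hence $E[\rv i\,|\,\x=x,\y_{\rv i}]\le1+f(\y_{\rv i})$. Two applications of Jensen's inequality give
\[
E[\ln\rv i\,|\,\x=x]\le\int\Big[\ln f+\ln\Big(1+\frac1f\Big)\Big]dW(\cdot|x)\le\KL(W(\cdot|x)\|P)+\ln2 .
\]
Averaging over $x$ completes the proof.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{MWZ04} E.~Martinian, G.~W. Wornell, and R.~Zamir, ``Source coding with distortion side information at the encoder,'' arXiv:cs/0408062, 2004.

\bibitem{MWZ08} E.~Martinian, G.~W. Wornell, and R.~Zamir, ``Source coding with distortion side information,'' \emph{IEEE Trans. Inform. Theory}, vol.~54, no.~10, 2008. Earlier version: arXiv:cs/0412112.

\bibitem{HOP26} A.~Harbuzova, O.~Ordentlich, and Y.~Polyanskiy, ``Price of metric universality in vector quantization is at most 0.11 bit,'' arXiv:2602.05790, 2026.

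\bibitem{Zamir96} R.~Zamir, ``The rate loss in the Wyner--Ziv problem,'' \emph{IEEE Trans. Inform. Theory}, vol.~42, 1996.

\bibitem{LB01} L.~Lastras and T.~Berger, ``All sources are nearly successively refinable,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, 2001.

\bibitem{DK02} A.~Dembo and I.~Kontoyiannis, ``Source coding, large deviations, and approximate pattern matching,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, 2002.

\bibitem{LC12} T.~Leinster and C.~A. Cobbold, ``Measuring diversity: the importance of species similarity,'' \emph{Ecology}, vol.~93, 2012.

\bibitem{BM19} Y.~Blau and T.~Michaeli, ``Rethinking lossy compression: the rate-distortion-perception tradeoff,'' in \emph{Proc. ICML}, 2019.

\bibitem{Feydy19} J.~Feydy, T.~S\'ejourn\'e, F.-X. Vialard, S.~Amari, A.~Trouv\'e, and G.~Peyr\'e, ``Interpolating between optimal transport and MMD using Sinkhorn divergences,'' in \emph{Proc. AISTATS}, 2019.

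\bibitem{ZCOW26} J.~Zou, J.~Chen, A.~\"Ozg\"ur, and J.~Wang, ``A self-coupling Gaussian extremal inequality for information-constrained optimal transport with applications to rate-distortion-perception,'' arXiv:2610.25041, 2026.

\bibitem{Elias75} P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inform. Theory}, vol.~21, 1975.

\bibitem{Stone77} C.~J. Stone, ``Consistent nonparametric regression,'' \emph{Ann. Statist.}, vol.~5, 1977.

\bibitem{Berger71} T.~Berger, \emph{Rate Distortion Theory}. Prentice-Hall, 1971.

\bibitem{Sinkhorn64} R.~Sinkhorn, ``A relationship between arbitrary positive matrices and doubly stochastic matrices,'' \emph{Ann. Math. Statist.}, vol.~35, 1964.

\bibitem{LE18} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, 2018.

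\end{thebibliography}

\end{document}
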